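\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sz{\mathcal{S}_0}
\def\one{\mathbf{1}}

\begin{document}
\title{Hyperbolic needles and arbitrary point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every planar point set of density one, some translate of the hyperbolic needle $\{1\le x\le N,\ |xy|\le\gamma\}$ contains at least $1+c$ times its expected number of points, where $N$ is large and $c>0$ depends only on $\gamma$. Beck obtained this kind of irregularity either under a strong hypothesis on the set, the rectangle property, or by allowing the needle to rotate. We need neither. In contrast, we show that Davenport's theorem on inhomogeneous minima does not extend beyond lattices: there are periodic sets of density $O_\gamma((\log N)^{-1/10})$ that meet every translate of the needle. In particular, the plane has periodic coverings by translates of the region $|xy|\le1$ whose centres have arbitrarily small density.
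\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bec14a} and \cite[Chapter 5]{Bec14b}, Beck counted points in the long and narrow regions
\[
H_\gamma(N):=\{(x,y)\in\R^2:\ 1\le x\le N,\ |xy|\le\gamma\},
\]
known as \emph{hyperbolic needles}. The area of $H_\gamma(N)$ is $2\gamma\log N$. His results include the following:
\begin{itemize}[leftmargin=*]
\item For the lattice $\{(a+b\sqrt2,a-b\sqrt2):a,b\in\Z\}$, the points in a translate of $H_\gamma(N)$ are the solutions of an inhomogeneous Pell inequality. For suitable translates, their number differs from its expected value by a constant multiple of $\log N$.
\item The same holds for every set of positive density with the \emph{rectangle property}. This means that each axis-parallel rectangle of a certain fixed area contains at most one point of the set.
\item For general sets of density one, a discrepancy of this size occurs if the needle may be \emph{rotated} as well as translated.
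\end{itemize}
The error here is as large as the main term, a phenomenon that Beck calls \emph{superirregularity}.

For lattices and thin needles, a more extreme statement is much older. Davenport \cite{Dav51} proved that there is a constant $\gamma_0>0$ with the following properties\footnote{Davenport works with lattices having no non-zero point on the axes. The general case follows by passing to a limit.}:
\begin{itemize}[leftmargin=*]
\item Every lattice of density $\delta$ has a translate on which $|xy|\ge\gamma_0/\delta$.
\item Consequently, a lattice that meets every translate of $H_\gamma(N)$ has density at least $\gamma_0/\gamma$, however large $N$ is.
\end{itemize}
This is the reason why only finitely many real quadratic fields are norm-Euclidean.

Both groups of results leave the same case open, namely an \emph{arbitrary} point set and \emph{translations only}. In this paper we show that superirregularity persists in that generality and that Davenport's theorem does not. We begin with the former.

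\begin{theorem}\label{thm:surplus}
For every $\gamma>0$ there are constants $c,A>0$ with the following property. Let $N\ge A$ and $M\ge AN$, and let $P\subset[0,M]^2$ be any finite set with $\#P\ge M^2$. Then some translate of $H_\gamma(N)$ contains at least
\[
(1+c)\cdot2\gamma\log N
\]
points of $P$. For $\gamma\le1$ the constants can be taken to be absolute.
\end{theorem}

\begin{remark}\label{rmk:sharp}
The needle can be covered by $O(\log N)$ axis-parallel rectangles of any prescribed area. Hence, for a set with the rectangle property, every translate contains $O(\log N)$ points. The order of magnitude in Theorem \ref{thm:surplus} is therefore best possible.
\end{remark}

The proof also produces translates with too few points. For this we replace the rectangle property by its much weaker consequence noted in Remark \ref{rmk:sharp}.

\begin{theorem}\label{thm:deficit}
For all $\gamma,B>0$ there are constants $c,A>0$ with the following property. Let $N\ge A$ and $M\ge AN$, and let $P\subset[0,M]^2$ satisfy $\#P\le M^2$. Assume that no translate of $H_\gamma(N)$ contains more than $B\log N$ points of $P$. Then some translate lying inside $[0,M]^2$ contains at most $(1-c)\cdot2\gamma\log N$ points of $P$.
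\end{theorem}

We do not know whether the hypothesis involving $B$ can be removed. Without such a hypothesis, however, one cannot hope for an \emph{empty} translate, no matter how thin the needle is. To state this we use the following terminology.

\begin{definition}
A set $P\subset\R^2$ \emph{pierces} $K\subset\R^2$ if every translate of $K$ contains a point of $P$. It is \emph{periodic} if it is a finite union of cosets of a lattice, and its \emph{density} is then its number of points per unit area.
\end{definition}

\begin{theorem}\label{thm:piercing}
For all $\gamma>0$ and $N\ge10^4$, the needle $H_\gamma(N)$ is pierced by a periodic set of density at most
\[
\frac{4}{\gamma\,(\log N)^{1/10}}.
\]
\end{theorem}

Bambah, Dumir and Hans-Gill \cite{BDH77} showed that the thinnest covering of the plane by translates of a star domain need not be a lattice covering. By Theorem \ref{thm:piercing}, the truncated hyperbolic crosses
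\[
X_N:=\{(x,y):\ |xy|\le1,\ |x|\le N,\ |y|\le1\}
\]
are examples in which lattices lose by an unbounded factor. We write $\vartheta_T$ and $\vartheta_L$ for the translative and the lattice covering density, respectively.

\begin{coro}\label{cor:star}
For $N\ge10^4$ we have $\vartheta_L(X_N)\ge\frac{\gamma_0}{4}(\log N)^{1/10}\,\vartheta_T(X_N)$.
\end{coro}

\begin{remark}
The corresponding packing problem behaves differently. Boshernitzan and Delecroix \cite{BD17} proved that, among all sets whose non-zero differences satisfy $|xy|\ge1$, the largest density is attained by a lattice.
\end{remark}

Like Beck, we test the counting function against a Riesz product. This method is due to Hal\'asz \cite{Hal81}, who built on the work of Roth \cite{Rot54}. Our factors are band-limited, as in Temlyakov \cite{Tem95}. In Beck's argument the geometric hypothesis controls how the contributions of different points interact. We avoid it by means of two observations. First, the Fourier transform of the infinite needle has no zeros off the coordinate axes. We can therefore prescribe the effect of each factor on every single point, and there is no interaction left to control. Second, if many pairs of points share small rectangles, then a needle placed next to one of the points already has a surplus. Otherwise, at a typical aspect ratio, a definite share of the points lies in a very sparse set, which the Riesz product can aim at. The proof of Theorem \ref{thm:piercing} is an elementary recursion in which one point does the work of two.

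Theorem \ref{thm:surplus} also applies to shrinking targets on the circle. Here $\|\cdot\|$ denotes the distance to the nearest integer.

\begin{coro}\label{cor:sequences}
For every $\gamma>0$ there are $c,A>0$ such that, for every real sequence $(\alpha_j)_{j\ge1}$ and every integer $N\ge A$, there exist an integer $0\le h\le AN$ and $\beta\in\R$ with
\[
\#\Big\{1\le j\le N:\ \|\alpha_{h+j}-\beta\|\le\frac{\gamma}{j}\Big\}\ge(1+c)\cdot2\gamma\log N.
\]
\end{coro}

\begin{remark}
The shift $h$ is necessary. Indeed, arcs of lengths $2\gamma/j$ placed one after another around the circle, with summable gaps between them, cover no point more than $2\gamma\log N+O_\gamma(1)$ times.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:conv} contains the analytic facts that we need, none of which involves the point set. In Section \ref{sec:riesz} we construct the Riesz product and deduce Theorems \ref{thm:surplus} and \ref{thm:deficit} and Corollary \ref{cor:sequences}. Section \ref{sec:piercing} is independent of these two sections and contains the proofs of Theorem \ref{thm:piercing} and Corollary \ref{cor:star}. A computation with Bessel functions is postponed to the appendix.

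\section{Convolutions with a needle}\label{sec:conv}

We use the Fourier transform $\widehat f(\xi,\eta)=\iint f(x,y)e^{-2\pi i(x\xi+y\eta)}\,dx\,dy$, and we call the support of $\widehat f$ the \emph{spectrum} of $f$. Let $\Sz$ be the space of real Schwartz functions on $\R^2$ whose spectrum is compact and disjoint from both axes. For $a,b>0$ and $k\in\Z$ we put
\[
\Phi_{a,b}(x,y):=\frac1{ab}\,\Phi\Big(\frac xa,\frac yb\Big),\qquad \Phi_k:=\Phi_{2^k,2^{-k}},
\]
so that $\|\Phi_{a,b}\|_1=\|\Phi\|_1$ and $\widehat{\Phi_{a,b}}(\xi,\eta)=\widehat\Phi(a\xi,b\eta)$. For $0\le u<v\le\infty$ we write
\[
H[u,v]:=\{(x,y):\ u<x<v,\ |xy|\le1\}.
\]

\subsection{An $L^1$ estimate}

\begin{lemma}\label{lem:L1}
For every $\Phi\in\Sz$ there is a constant $C_\Phi$ such that
\[
\|\one_{H[u,v]}*\Phi_{a,b}\|_1\le C_\Phi\min\Big\{\frac au,\ bv,\ \sqrt{ab}\Big\}
\]
for all $a,b>0$ and $0\le u<v\le\infty$.
\end{lemma}

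\begin{proof}
Since the spectrum of $\Phi$ avoids the axes, there are Schwartz functions $\Phi'$ and $\Phi''$ with $\Phi=\partial_x\Phi'=\partial_y\Phi''$. Then $\Phi_{a,b}=a\,\partial_x\Phi'_{a,b}=b\,\partial_y\Phi''_{a,b}$. The horizontal sections of $H[u,v]$ are intervals, and they are empty unless $|y|\le1/u$. Integrating along each of them leaves two boundary terms, so the norm in question is at most $2\cdot\frac2u\cdot a\|\Phi'\|_1$. In the same way, the vertical sections give the bound $2vb\|\Phi''\|_1$. For the third bound, cut $H[u,v]$ along the line $x=\sqrt{a/b}$. Then apply the first bound to the part on the right and the second to the part on the left.
\end{proof}

\subsection{Deconvolution}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:nonvanishing}
For $\xi\eta\ne0$ the limit
\[
G(\xi,\eta):=\lim_{u\to0,\ v\to\infty}\widehat{\one_{H[u,v]}}(\xi,\eta)
\]
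exists. On the set $\xi\eta\neq0$, the function $G$ is smooth and has no zeros.
\end{lemma}

\begin{coro}\label{cor:deconv}
For every $\Psi\in\Sz$ there exists $\Theta\in\Sz$ such that $\one_{H[0,\infty]}*\Theta_k=\Psi_k$ for all $k\in\Z$.
\end{coro}

\begin{proof}
Define $\Theta$ by $\widehat\Theta=\widehat\Psi/G$. By Lemma \ref{lem:nonvanishing} this is a smooth function with the same support as $\widehat\Psi$. Since $G(-\xi,-\eta)=\overline{G(\xi,\eta)}$, the function $\Theta$ is real, so $\Theta\in\Sz$. By Lemma \ref{lem:L1}, applied to $H[0,u]$ and $H[v,\infty]$, we have $\one_{H[u,v]}*\Theta\to\one_{H[0,\infty]}*\Theta$ in $L^1$ as $u\to0$ and $v\to\infty$. Hence the limit has Fourier transform $G\widehat\Theta=\widehat\Psi$, which is the case $k=0$. The general case follows because the map $(x,y)\mapsto(2^kx,2^{-k}y)$ preserves both area and the set $H[0,\infty]$.
\end{proof}

\subsection{A kernel that detects sparse sets}

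Fix an integer $\ell\ge2$. By a dyadic rectangle we mean a product of two half-open dyadic intervals. A \emph{cell of level $k$} is a dyadic rectangle of width $2^{k-1}$ and height $2^{-k-1}$. It is partitioned into dyadic rectangles of width $2^{k-\ell}$ and height $2^{-k-\ell}$, which we call its \emph{subcells}. A set is \emph{sparse of level $k$} if it is a finite union of subcells taken from distinct cells of level $k$.

\begin{lemma}\label{lem:sparse}
There are absolute constants $c_1,C_1>0$ such that, for every $\ell\ge2$, there exists $\Psi\in\Sz$ satisfying
\[
\one_E*\Psi_k\ge c_1\one_E-C_12^{-\ell}\quad\text{on }\R^2
\]
for all $k\in\Z$ and all sparse sets $E$ of level $k$.
\end{lemma}

\begin{proof}
Fix real Schwartz functions $\phi$ and $\chi$ on $\R$ with compact spectra, such that $\phi\ge0$, $\phi\ge1$ on $[-1,1]$, and $\widehat\chi=1$ near $0$. With $\lambda:=2^\ell$, put $\phi^\lambda(x):=\lambda\phi(\lambda x)$ and
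\[
\psi:=\phi^\lambda-\phi^\lambda*\chi,\qquad\Psi(x,y):=\psi(x)\psi(y).
\]
The spectrum of $\psi$ is compact and does not contain $0$, hence $\Psi\in\Sz$. Uniformly in $\lambda\ge1$ we have
\[
\phi^\lambda(x)=O\big(\lambda(1+|x|)^{-2}\big),\qquad(\phi^\lambda*\chi)(x)=O\big((1+|x|)^{-2}\big).
\]
The second estimate holds because $1+|x|\le(1+|s|)(1+|x-s|)$ and $\int\phi^\lambda(s)(1+|s|)^2ds=O(1)$. It follows that
\begin{equation}\label{eq:Psi}
\Psi(x,y)=\phi^\lambda(x)\phi^\lambda(y)+O\big(\lambda(1+|x|)^{-2}(1+|y|)^{-2}\big).
\end{equation}

By rescaling we can assume $k=0$, so that cells are squares of side $1/2$ and subcells are squares of side $1/\lambda$. The first term in \eqref{eq:Psi} is non-negative, and it is at least $\lambda^2$ on $[-1/\lambda,1/\lambda]^2$. Its convolution with $\one_E$ is therefore at least $\one_E$. The set $E$ has area at most $\lambda^{-2}$ in each cell. Summing over the cells, we see that the convolution of the second term with $\one_E$ is $O(\lambda\cdot\lambda^{-2})$ everywhere. This proves the lemma.
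\end{proof}

\section{Surplus and deficit}\label{sec:riesz}

In this section $H:=H_1(N)$ and $P\subset\R^2$ is a set of $m$ points. We consider the counting function
\[
F(z):=\#\big(P\cap(z+H)\big).
\]
For every bounded measurable function $W$ we have
\begin{equation}\label{eq:duality}
\int_{\R^2}F(z)W(z)\,dz=\sum_{p\in P}(\one_H*W)(p),
\end{equation}
and in particular $\int F=2m\log N$. Theorems \ref{thm:surplus} and \ref{thm:deficit} both follow from the next proposition.

\begin{prop}\label{prop:weight}
For every $B>0$ there are constants $c_0,A_0>0$ with the following property. Assume that $N\ge A_0$ and that $F\le B\log N$ on $\R^2$, and let $\sigma\in\{1,-1\}$. Then there is a bounded continuous function $W\ge0$ on $\R^2$ such that:
\begin{enumerate}
\item[$(i)$] $\big|\int_IW(x,y)\,dx-|I|\big|\le A_0N$ for every bounded interval $I$ and every $y\in\R$.
\item[$(ii)$] $\sigma\big(\int FW-2m\log N\big)\ge c_0\,m\log N$.
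\end{enumerate}
\end{prop}

The hypothesis on $F$ is used only in the following lemma. We assume $N\ge10$ and put $n:=\lfloor\log_2N\rfloor$, so that $n\ge\log N$.

\begin{lemma}\label{lem:heavy}
Assume that $F\le B\log N$ on $\R^2$, and let $\ell\ge2$. Then there are sets $E_1,\ldots,E_n$, with $E_k$ sparse of level $k$, such that
\[
\sum_{k=1}^n\#(P\cap E_k)\ge\frac{mn}{1+4B\ell}.
\]
\end{lemma}

\begin{proof}
Let $Q$ run over the cells of levels $1,\ldots,n$ that meet $P$. Put $m_Q:=\#(P\cap Q)$, so that $\sum_Qm_Q=mn$. In each $Q$ choose a subcell with the largest number of points of $P$, and call this number $w_Q$. Let $E_k$ be the union of the subcells chosen at level $k$. We have to bound $\sum_Qw_Q$ from below.

Suppose that $p,q\in P$ lie in one cell of level $k\in\{1,\ldots,n\}$ and that $q$ is not to the left of $p$. Then the point $q-p+(1,0)$ has abscissa in $[1,2^k]$ and ordinate in $[-2^{-k},2^{-k}]$, so it belongs to $H$. Thus $q$ lies in the translate $p-(1,0)+H$. Consequently, at most $2mB\log N\le2Bmn$ ordered pairs of points of $P$ share a cell at one or more of these levels.

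A given pair lies in the same cell but in different subcells for at most $2\ell$ levels. Indeed, there are at most $\ell$ values of $k$ for which the two abscissae share a dyadic interval of length $2^{k-1}$ but none of length $2^{k-\ell}$, and the analogous statement holds for the ordinates. On the other hand, each point in $Q$ is in a different subcell from at least $m_Q-w_Q$ other points in $Q$. Therefore
\[
\sum_Qm_Q(m_Q-w_Q)\le4B\ell\,mn.
\]
Since $w_Q\ge1$, we have $m_Q/w_Q\le1+(m_Q-w_Q)$, and so $\sum_Qm_Q^2/w_Q\le(1+4B\ell)mn$. The Cauchy--Schwarz inequality now gives
\[
(mn)^2\le\Big(\sum_Qw_Q\Big)\Big(\sum_Q\frac{m_Q^2}{w_Q}\Big)\le(1+4B\ell)\,mn\sum_Qw_Q,
\]
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
We first fix the parameters, all of which depend only on $B$. Choose $\ell\ge2$ so large that
\[
c_2:=\frac{c_1}{1+4B\ell}-C_12^{-\ell}>0.
\]
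Let $\Psi$ be given by Lemma \ref{lem:sparse} and $\Theta$ by Corollary \ref{cor:deconv}, and put $\rho:=1/\|\Theta\|_1$. Choose $D\ge2$ such that the spectrum of $\Theta$ lies in the set $D^{-1}\le|\xi|,|\eta|\le D$. Choose $\Phi\in\Sz$ with $\widehat\Phi=1$ on the set $(2D)^{-1}\le|\xi|,|\eta|\le2D$. Finally, choose an integer $d\ge4$ such that
\begin{equation}\label{eq:d}
2^d\ge4D^2\qquad\text{and}\qquad4C_\Phi2^{-d/2}\le\frac{\rho c_2}{4d}.
\end{equation}

With $E_k$ as in Lemma \ref{lem:heavy}, define
\[
f_k:=\rho\,\one_{E_k}*\Theta_k\qquad(1\le k\le n).
\]
Then $f_k$ is a real Schwartz function with $|f_k|\le1$, and on its spectrum we have
\begin{equation}\label{eq:spectrum}
D^{-1}\le2^k|\xi|\le D,\qquad D^{-1}\le2^{-k}|\eta|\le D.
\end{equation}
Almost everywhere $\one_H=\one_{H[0,\infty]}-\one_{H[0,1]}-\one_{H[N,\infty]}$. Hence Corollary \ref{cor:deconv} and Lemma \ref{lem:L1} give
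\[
\big|\one_H*f_k-\rho\,\one_{E_k}*\Psi_k\big|\le\rho\,C_\Theta\big(2^{-k}+2^k/N\big)\quad\text{on }\R^2.
\]
We sum over $k$ and over the points of $P$, and apply Lemmas \ref{lem:sparse} and \ref{lem:heavy}. This yields
\[
\sum_{k=1}^n\sum_{p\in P}(\one_H*f_k)(p)\ge\rho\,m\,(c_2n-3C_\Theta)\ge\frac{\rho c_2}{2}\,mn,
\]
provided that $N$ is large enough in terms of $B$. Thus there is a residue class modulo $d$ whose intersection $\mathcal K$ with $\{1,\ldots,n\}$ satisfies
\begin{equation}\label{eq:main}
\sum_{k\in\mathcal K}\sum_{p\in P}(\one_H*f_k)(p)\ge\frac{\rho c_2}{2d}\,mn.
\end{equation}

From now on all indices lie in $\mathcal K$. We define
\[
W:=\prod_k(1+\sigma f_k)\ge0.
\]
Grouping the terms of the expanded product by their smallest and largest index, we get
\begin{equation}\label{eq:expansion}
W=1+\sigma\sum_kf_k+\sum_{i<j}U_{ij},\qquad U_{ij}:=f_if_j\prod_{i<k<j}(1+\sigma f_k).
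\end{equation}
A point in the spectrum of $U_{ij}$ is a sum of one frequency of $f_i$, one of $f_j$, and at most one of each intermediate $f_k$. By \eqref{eq:spectrum} and \eqref{eq:d}, the indices larger than $i$ contribute at most $2D\cdot2^{-i-d}\le2^{-i}/(2D)$ to its first coordinate. Likewise, the indices smaller than $j$ contribute at most $2^j/(2D)$ to its second coordinate. On the spectrum of $U_{ij}$ we therefore have
\begin{equation}\label{eq:spectrumU}
(2D)^{-1}\le2^i|\xi|\le2D,\qquad(2D)^{-1}\le2^{-j}|\eta|\le2D.
\end{equation}
In particular $U_{ij}=\Phi_{2^i,2^{-j}}*U_{ij}$. If $j=i+sd$, then $|U_{ij}|\le2^s$, so the third bound in Lemma \ref{lem:L1} gives $|\one_H*U_{ij}|\le C_\Phi2^s2^{-sd/2}$. Summing over $s\ge1$ and over $i$, and using \eqref{eq:d}, we obtain
\begin{equation}\label{eq:higher}
\sum_{i<j}|\one_H*U_{ij}|\le4C_\Phi2^{-d/2}\,n\le\frac{\rho c_2}{4d}\,n\quad\text{on }\R^2.
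\end{equation}
Inserting \eqref{eq:expansion} into \eqref{eq:duality} and applying \eqref{eq:main} and \eqref{eq:higher}, we get $(ii)$ with $c_0=\rho c_2/(4d)$.

For $(i)$ we use Selberg's extremal functions (see \cite{Vaa85}). Given a bounded interval $I$ and $\tau>0$, there are integrable functions $S^-\le\one_I\le S^+$ on $\R$ with spectra in $[-\tau,\tau]$ and $\int S^\pm=|I|\pm1/\tau$. Take $\tau=1/(2DN)$. By \eqref{eq:spectrum} and \eqref{eq:spectrumU}, for each $y$ the Fourier transform of the Schwartz function $x\mapsto W(x,y)-1$ vanishes on $[-\tau,\tau]$. Hence
\[
\int_\R S^\pm(x)W(x,y)\,dx=|I|\pm2DN.
\]
Since $W\ge0$, this gives $(i)$ for any $A_0\ge2D$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surplus}}

Apply the map $(x,y)\mapsto(x,y/\gamma)$. The needle becomes $H$, and $P$ becomes a set of $m\ge M^2$ points in $[0,M]\times[0,M/\gamma]$. Put $B:=4\max\{1,\gamma\}$. If $F(z)>B\log N$ for some $z$, then the conclusion holds with any $c\le1$. Otherwise, let $W$ be given by Proposition \ref{prop:weight} with $\sigma=1$. The function $F$ vanishes outside $[-N,M]\times[-1,M/\gamma+1]$, so properties $(ii)$ and $(i)$ give
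\[
(2+c_0)M^2\log N\le\int FW\le(\max F)\big(M+(A_0+1)N\big)\Big(\frac M\gamma+2\Big).
\]
If $A$ is large enough in terms of $B$, and $N\ge A$ and $M\ge AN$, it follows that $\max F\ge(2+c_0/2)\gamma\log N$. The constants depend on $\gamma$ only through $B$, which equals $4$ for $\gamma\le1$. This proves Theorem \ref{thm:surplus}.

\subsection{Proof of Theorem \ref{thm:deficit}}

We rescale as above and apply Proposition \ref{prop:weight} with $\sigma=-1$. We may assume $c_0\le1$. For every $z$ in the rectangle $Z:=[0,M-N]\times[1,M/\gamma-1]$, the translate $z+H$ lies in $[0,M]\times[0,M/\gamma]$. Since $FW\ge0$ and $m\le M^2$, we have
\[
\big(\min_ZF\big)\big(M-(A_0+1)N\big)\Big(\frac M\gamma-2\Big)\le\int FW\le(2-c_0)M^2\log N.
\]
For $A$ large enough in terms of $\gamma$ and $B$, this gives $\min_ZF\le(2-c_0/2)\gamma\log N$ and proves Theorem \ref{thm:deficit}.

\subsection{Proof of Corollary \ref{cor:sequences}}

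Let $c$ and $A$ be as in Theorem \ref{thm:surplus}, and put $M:=\lceil AN\rceil$. Writing $\{\cdot\}$ for the fractional part, we apply the theorem to the $M^2$ points
\[
(r,\{\alpha_r\}+s),\qquad r,s\in\Z,\quad N<r\le N+M,\quad0\le s<M,
\]
which lie in a square of side $M$. Let $(x_0,\beta)+H_\gamma(N)$ be the resulting translate. It contains a point of the set, so $h:=\lceil x_0\rceil$ satisfies $0\le h\le N+M$. If a point with abscissa $r$ lies in the translate, then $j:=r-h$ satisfies $1\le j\le r-x_0\le N$, and hence $\|\alpha_{h+j}-\beta\|\le\gamma/j$. Each $j>2\gamma$ arises from at most one point, and each $j\le2\gamma$ from at most $2\gamma+1$ points. We thus obtain at least $(1+c)\cdot2\gamma\log N-O_\gamma(1)$ values of $j$. Decreasing $c$ and increasing $A$ gives the corollary.

\section{Thin piercing sets}\label{sec:piercing}

For the proof of Theorem \ref{thm:piercing} it is convenient to use the regions
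\[
K(\gamma,R):=\{(x,y):\ R^{-1}\le x\le R,\ |xy|\le\gamma\}.
\]
We will iterate the following proposition, which lowers the density by a fixed factor at almost no cost in $\gamma$.

\begin{prop}\label{prop:step}
Let $R\ge100$ be an integer, let $1\le\gamma\le2$, and put $R':=4R^8$. Suppose that $K(\gamma,R)$ is pierced by an $R\Z^2$-periodic set $P$ of density $\delta$. Then $K(\gamma+2/R,R')$ is pierced by an $R'\Z^2$-periodic set of density at most $\frac45\delta$.
\end{prop}

The idea is as follows. Horizontal strips filling half of the plane are served by a horizontally stretched copy of $P$. Vertical strips filling half of the plane are served by a vertically stretched copy. The remaining quarter is served by $P$ itself. This costs $(\frac12+\frac12+\frac14)\delta$. However, points of the first kind can be moved a long way horizontally without harm, and points of the second kind a long way vertically. They can therefore be merged in pairs, and the cost drops to about $\frac34\delta$.

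\begin{proof}[Proof of Proposition \ref{prop:step}]
Write $K:=K(\gamma,R)$, and note that $K\subset[-2R,2R]^2$. Put
\[
S:=2R^5,\qquad T:=2R^7,\qquad g(x,y):=(Tx,y/T),\qquad\theta:=\frac12+\frac2R.
\]
The intervals $U_j:=[2jR^2,(2j+1)R^2)$ and $V_j:=U_j+R^2$, for $j\in\Z$, partition $\R$. Let $U_j^+$ and $V_j^+$ be the half-open intervals obtained by extending them by $2R$ at both ends. These have length $R^2+4R=2\theta R^2$. Define
\begin{align*}
X&:=\bigcup_j\Big(\big(gP+(jS,0)\big)\cap(\R\times U_j^+)\Big),\\
Y&:=\bigcup_j\Big(\big(g^{-1}P+(0,jS)\big)\cap(U_j^+\times\R)\Big),\\
Z&:=\bigcup_{i,j}\Big(P\cap(V_i^+\times V_j^+)\Big).
\end{align*}

Let $z=(x,y)\in\R^2$. If $y\in U_j$, then $z+gK\subset\R\times U_j^+$. As every translate of $gP$ pierces $gK$, the set $z+gK$ meets $X$. Similarly, $z+g^{-1}K$ meets $Y$ if $x\in U_j$, and $z+K$ meets $Z$ if $z\in V_i\times V_j$. Thus, for every $z$,
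\begin{equation}\label{eq:three}
X\cap(z+gK)\ne\emptyset\quad\text{or}\quad Y\cap(z+g^{-1}K)\ne\emptyset\quad\text{or}\quad Z\cap(z+K)\ne\emptyset.
\end{equation}

The set $gP$ has density $\delta$ and periods $(RT,0)$ and $(0,R/T)$. Since $RT=R^3S$ and $U_{j+R^3}^+=U_j^++S$, the set $X$ has periods $(RT,0)$ and $(0,S)$. In the same way $Y$ has periods $(S,0)$ and $(0,RT)$. The set $Z$ is $2R^2\Z^2$-periodic. Its density is $\theta^2\delta$, because the length of $V_j^+$ is a multiple of $R$. In particular, all three sets are $RT\Z^2$-periodic.

Now partition the plane into squares $I\times J$, where $I$ and $J$ are intervals of the form $[aS-2R,(a+1)S-2R)$ with $a\in\Z$. Each $J$ contains $U_j^+$ for $R^3$ consecutive values of $j$ and is disjoint from all the other $U_j^+$. Summing over these values, and using that $2R^2$ is a multiple of $R/T$, we get
\[
\#\big(X\cap(I\times J)\big)=\sum_j\#\big(gP\cap((I-jS)\times U_0^+)\big).
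\]
The intervals $I-jS$ in this sum partition a half-open interval of length $RT$, and the length of $U_0^+$ is a multiple of $R/T$. Hence the sum equals $\delta\cdot RT\cdot2\theta R^2=\theta\delta S^2$. By symmetry, each square also contains exactly $\theta\delta S^2$ points of $Y$.

In each square we choose a bijection between the points of $X$ and those of $Y$, making these choices $RT\Z^2$-periodically. To a matched pair $p=(p_1,p_2)\in X$ and $q=(q_1,q_2)\in Y$ we associate the single point $r:=(q_1,p_2)$. Let $P'$ consist of $Z$ and of all these points $r$. Since $R'=2RT$, the set $P'$ is $R'\Z^2$-periodic. Its density is at most
\[
(\theta+\theta^2)\delta\le(0.52+0.52^2)\delta\le\tfrac45\delta.
\]

It remains to check that $P'$ pierces $K':=K(\gamma+2/R,R')$. As $p$ and $q$ lie in the same square, we have
\[
r=p+g(t,0)=q+g^{-1}(0,t')\qquad\text{with }|t|,|t'|\le S/T=R^{-2}.
\]
On $K$ we have $R^{-1}\le x\le R$ and $|y|\le2R$. Hence $K$, $K+(t,0)$ and $K+(0,t')$ are all contained in $K(\gamma+2/R,2R)$. This last region and its images under $g$ and $g^{-1}$ are contained in $K'$. Therefore $r\in z+K'$ whenever $p\in z+gK$ or $q\in z+g^{-1}K$. By \eqref{eq:three}, every translate $z+K'$ meets $P'$.
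\end{proof}

\subsection{Proof of Theorem \ref{thm:piercing}}

The region $K(1,100)$ contains the square $[1,2]\times[-\frac12,\frac12]$, so it is pierced by $\Z^2$. Define $R_0:=100$ and $R_{j+1}:=4R_j^8$. Since $\sum_j2/R_j<1$, we can apply Proposition \ref{prop:step} indefinitely. We find that, for every $j\ge0$, the region $K(2,R_j)$ is pierced by a periodic set of density at most $(4/5)^j\le8^{-j/10}$. Moreover,
\[
\log R_j+\tfrac17\log4=8^j\big(\log100+\tfrac17\log4\big)\le5\cdot8^j.
\]

Given $N\ge10^4$, let $j$ be the largest index with $R_j^2\le N$. Then $\log N<2\log R_{j+1}\le80\cdot8^j$, and so $8^{-j/10}\le2(\log N)^{-1/10}$. The linear map
\[
(x,y)\mapsto\Big(R_jx,\frac{\gamma y}{2R_j}\Big)
\]
sends $K(2,R_j)$ onto $H_\gamma(R_j^2)\subset H_\gamma(N)$ and multiplies densities by $2/\gamma$. This proves Theorem \ref{thm:piercing}.

\subsection{Proof of Corollary \ref{cor:star}}

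If $P$ pierces $H_1(N)$, then the sets $p-H_1(N)$ with $p\in P$ cover the plane, and so do the larger sets $p+X_N$. By Theorem \ref{thm:piercing},
\[
\vartheta_T(X_N)\le4(\log N)^{-1/10}\operatorname{area}(X_N).
\]
On the other hand, suppose that the translates of $X_N$ by a lattice of density $\delta$ cover the plane. Then every translate of this lattice has a point with $|xy|\le1$, so $\delta\ge\gamma_0$ by Davenport's theorem. Hence $\vartheta_L(X_N)\ge\gamma_0\operatorname{area}(X_N)$, and the corollary follows.

\section*{Appendix}

\subsection*{A.1.~Proof of Lemma \ref{lem:nonvanishing}}

For $0<u<v<\infty$, integrating first in $y$ gives
\[
\widehat{\one_{H[u,v]}}(\xi,\eta)=\int_u^ve^{-2\pi ix\xi}\,\frac{\sin(2\pi\eta/x)}{\pi\eta}\,dx.
\]
The integrand is bounded near $0$, and the integral converges at $\infty$ by Dirichlet's test. So $G$ exists. It is even in $\eta$ and satisfies $G(-\xi,\eta)=\overline{G(\xi,\eta)}$, hence we can assume $\xi,\eta>0$. With $t:=2\pi\sqrt{\xi\eta}$, the substitution $x\mapsto\sqrt{\eta/\xi}\,x$ gives
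\[
G(\xi,\eta)=\frac2t\,\mathcal I(t),\qquad\mathcal I(t):=\int_0^\infty e^{-itx}\sin(t/x)\,dx.
\]
We use the classical formulas for Bessel functions (see \cite{Wat44})
\[
\int_0^\infty e^{-px-q/x}\,dx=\frac{2\sqrt q}{\sqrt p}\,K_1\big(2\sqrt p\sqrt q\big),\qquad K_1(is)=-\frac\pi2\big(J_1(s)-iY_1(s)\big)\quad(s>0).
\]
The first one holds, with principal square roots, for $\operatorname{Re}p>0$ and $\operatorname{Re}q>0$. By dominated convergence it extends to purely imaginary $q\ne0$. We take $q=\mp it$ and $p=\varepsilon+it$, and let $\varepsilon\to0^+$. By Abel's theorem for improper integrals we obtain, with $s:=2t$,
\[
\mathcal I(t)=\frac{-2iK_1(s)-2K_1(is)}{2i}=-K_1(s)-\frac\pi2\big(Y_1(s)+iJ_1(s)\big).
\]
In particular $G$ is smooth.

If $0<s\le1$, then $J_1(s)>0$ by its power series, so $\mathcal I(t)$ has non-zero imaginary part. Now let $s>1$. The function $s\big(J_1(s)^2+Y_1(s)^2\big)$ decreases to $2/\pi$ as $s\to\infty$ (see \cite[\S13.74]{Wat44}). Also $0<sK_1(s)<1$, because $sK_1(s)\to1$ as $s\to0$ and $(sK_1(s))'=-sK_0(s)<0$. Therefore
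\[
|\mathcal I(t)|\ge\frac\pi2\sqrt{J_1(s)^2+Y_1(s)^2}-K_1(s)\ge\sqrt{\frac{\pi}{2s}}-\frac1s>0.
\]
This proves the lemma.

\begin{thebibliography}{BDH77}

\bibitem[BDH77]{BDH77}
R.~P. Bambah, V.~C. Dumir and R.~J. Hans-Gill, \emph{Covering by star domains}, Indian J. Pure Appl. Math. \textbf{8} (1977), 344--350.

\bibitem[Bec14a]{Bec14a}
J.~Beck, \emph{Superirregularity}, in: A Panorama of Discrepancy Theory, Lecture Notes in Math. \textbf{2107}, Springer, 2014, 221--316.

\bibitem[Bec14b]{Bec14b}
J.~Beck, \emph{Probabilistic Diophantine Approximation: Randomness in Lattice Point Counting}, Springer Monographs in Mathematics, Springer, 2014.

\bibitem[BD17]{BD17}
M.~Boshernitzan and V.~Delecroix, \emph{From a packing problem to quantitative recurrence in $[0,1]$ and the Lagrange spectra of interval exchanges}, Discrete Anal. 2017, Paper No.~10.

\bibitem[Dav51]{Dav51}
H.~Davenport, \emph{Indefinite binary quadratic forms, and Euclid's algorithm in real quadratic fields}, Proc. London Math. Soc. (2) \textbf{53} (1951), 65--82.

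\bibitem[Hal81]{Hal81}
G.~Hal\'asz, \emph{On Roth's method in the theory of irregularities of point distributions}, in: Recent Progress in Analytic Number Theory, Vol.~2, Academic Press, 1981, 79--94.

\bibitem[Rot54]{Rot54}
K.~F. Roth, \emph{On irregularities of distribution}, Mathematika \textbf{1} (1954), 73--79.

\bibitem[Tem95]{Tem95}
V.~N. Temlyakov, \emph{An inequality for trigonometric polynomials and its application for estimating the entropy numbers}, J. Complexity \textbf{11} (1995), 293--307.

\bibitem[Vaa85]{Vaa85}
J.~D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\bibitem[Wat44]{Wat44}
G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
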